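\documentclass[11pt]{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\G}{\Gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\U}{\mathcal U}
\newcommand{\Pana}{\mathrm P_{\mathrm{ana}}}
\newcommand{\Pnai}{\mathrm P_{\mathrm{nai}}}
\newcommand{\Pcom}{\mathrm P_{\mathrm{com}}}
\newcommand{\Pgeo}{\mathrm P_{\mathrm{geo}}}
\newcommand{\PHP}{\mathrm P_{\mathrm{PHP}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\EL}{\mathrm E}

\title[Property $\Pana$ and selflessness]
{Groups with property $\Pana$ and elementary groups over domains are $C^*$-selfless}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the reduced $C^*$-algebra of a non-trivial group is completely selfless if Powers averaging can be carried out along the powers of one element, at speed $o((\log N)^{-3})$. In particular, each of the four criteria of Bekka, Cowling and de la Harpe for $C^*$-simplicity implies strict comparison and stable rank one. The same conclusions hold, modulo the centre, for the elementary and general linear groups of degree at least two over any domain of characteristic zero, commutative or not.
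\end{abstract}

\maketitle

\section*{Introduction}

Let $\G$ be a non-trivial discrete group, $\lambda$ its left-regular representation, $A=C^*_\lambda(\G)$ its reduced $C^*$-algebra and $\tau$ the canonical trace. The group is \emph{$C^*$-selfless} if the diagonal embedding of $A$ in some norm ultrapower $A^\U$ extends to a state-preserving embedding of a reduced free product $(A,\tau)*(B,\kappa)$ with $B\neq\mathbb C$ \cite[Theorem 2.6]{Rob}. It is \emph{completely $C^*$-selfless} if this embedding can be chosen to induce a homomorphism $(A*B)\otimes Q\to(A\otimes Q)^\U$ of minimal tensor products for every $C^*$-algebra $Q$ \cite{Oza}. Our aim is to show that complete selflessness follows from a weak quantitative form of Powers' averaging property.

Robert proved that if $\G$ is $C^*$-selfless, then $A$ is simple and has a unique trace, stable rank one and strict comparison \cite[Theorem 3.1]{Rob}. Whether simplicity alone implies all of this is a central open problem \cite[Problem XCI]{STW}. Finitely generated free groups, and more generally acylindrically hyperbolic groups with rapid decay and trivial finite radical, were dealt with in \cite{AGKP}. Since then there have been two lines of progress. One uses rapid decay, and now covers all finitely generated $C^*$-simple groups with that property \cite{ACW}. The other uses proximal dynamics and Ozawa's combinatorial property $\PHP$ \cite{Oza}. Among $C^*$-simple groups it covers the acylindrically hyperbolic ones \cite{Oza}, the linear ones \cite{Vig}, those with a faithful extreme boundary \cite{Ari}, and free Burnside groups of suitable exponent \cite{Cas}.

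These results leave open the case of the classical criteria of Bekka, Cowling and de la Harpe \cite{BCH}. A group has property $\Pana$ if, for every finite set $F\subset\G\smallsetminus\{e\}$, there are $z\in\G$ and a constant $K$ such that
\[
\Big\|\sum_{j\geq1}a_j\lambda(z^{-j}fz^j)\Big\|\leq K\|a\|_2
\qquad\text{for all } f\in F \text{ and } a\in\ell^2 .
\]
It has property $\Pnai$ if, for every such $F$, there is an element $z$ of infinite order with $\langle f,z\rangle=\langle f\rangle*\langle z\rangle$ for each $f\in F$. It is shown in \cite{BCH} that $\Pana$ implies $C^*$-simplicity, and that it follows from $\Pnai$ and from each of two further conditions, $\Pcom$ and $\Pgeo$. As far as we know, none of the four was known to imply even stable rank one. The difficulty is that they treat the elements of $F$ one at a time, or with constants that depend on $F$ in an uncontrolled way. By contrast, $\PHP$ asks for $n$ elements playing ping-pong simultaneously, with overlaps of multiplicity $o(\sqrt n)$. The closest earlier result concerns the cyclic Powers property of Amrutam, Klisse and Pagliero \cite{AKP}, which also involves the powers of one element but is strong enough to imply $\PHP$.

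We prove that $\Pana$ implies complete selflessness. Much less is needed. Under $\Pana$ the average of the first $N$ conjugates has norm $O(N^{-1/2})$, whereas Theorem 2.2 asks only for $o((\log N)^{-3})$ and allows $z$ to vary with $N$. It follows that the inner $C^*$-selfless groups of \cite{AKP} are completely $C^*$-selfless as well. No exactness, rapid decay or boundary action is assumed. This lets us treat groups given in purely algebraic terms, such as the projective elementary groups over a Weyl algebra or over an arbitrary division ring of characteristic zero (Theorem 2.7). We do not settle the problem for all $C^*$-simple groups.

The proof has three steps. Powers' argument \cite{Pow}, as formalised in \cite{Har}, deduces a norm estimate from a partition $\G=C\sqcup D$. We first run it backwards, and obtain from the norm estimate a partition in which orbits of $z$ visit $D$ only rarely. There may be no group element that carries $D$ into $C$. The second and main step produces a \emph{unitary function of} $\lambda(z)$ that carries $\ell^2(D)$ almost into $\ell^2(C)$. This is an uncertainty principle, of the kind known in compressed sensing as the restricted isometry property \cite{CT}, \cite{RV}. Finally, translates of that unitary take the place of group elements in Ozawa's construction of a free semicircular element.

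\section{A Unitary Ping-Pong Criterion for $C^*$-Selflessness}

For $E\subset\G$, let $P_E$ denote the orthogonal projection of $\ell^2(\G)$ onto $\ell^2(E)$. We say that an infinite group $\G$ has \emph{property} (U) if
\begin{quote}
for every finite set $F\subset\G\smallsetminus\{e\}$ and every $\ve>0$, there are a partition $\G=C\sqcup D$ and a unitary $u\in C^*_\lambda(\G)$ such that $fC\cap C=\emptyset$ for all $f\in F$ and $\|P_D\,u\,P_D\|\leq\ve$.
\end{quote}
Groups with property (U) are completely $C^*$-selfless. This is an adaptation of an argument of Ozawa, and we defer it to the Appendix. In the present section we construct the unitaries.

We need some notation. Let $\T=\mathbb R/\Z$, with Lebesgue measure $|\cdot|$ and characters $e_j(t)=\exp(2\pi ijt)$. For a continuous function $\varphi$ on $\T$, write
\[
\sigma_L\varphi=\sum_{|m|<L}\Big(1-\frac{|m|}L\Big)\widehat\varphi(m)\,e_m
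\]
for its Fej\'er mean. The next lemma is a variant of the restricted isometry property of random Fourier matrices, in which the multiplier has to be continuous and unimodular. Its proof combines Maurey's empirical method with a decomposition into level sets, an idea due in that context to Bourgain \cite{Bou} and to Haviv and Regev \cite{HR}.

\begin{lemma}
For every $\ve>0$ there is a constant $c(\ve)>0$ with the following property. For every integer $L\geq2$ there is a continuous function $\varphi$ on $\T$, of modulus one, such that
\begin{enumerate}
\item[(i)] $\|\varphi-\sigma_L\varphi\|_\infty\leq\ve$;
\item[(ii)] $\big|\int_\T\varphi\,|p|^2\big|\leq\ve\int_\T|p|^2$ whenever $p$ is a linear combination of at most $c(\ve)L/(\log L)^3$ of the characters $e_1,\dots,e_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\eta=\min(\ve/13,1/4)$. The letter $K$ stands for constants that depend only on $\eta$. Let $c\in(0,1]$, to be fixed at the end, and put $s=cL/(\log L)^3$. If $s<1$ we can take $\varphi=1$, and by decreasing $c$ we can arrange that $s<1$ for any given finite set of values of $L$. So we may assume that $L$ is large in terms of $\eta$, and that $1\leq s\leq L$. Call $p$ \emph{sparse} if $\int|p|^2=1$ and $p$ is a combination of at most $s$ of $e_1,\dots,e_L$. A sparse polynomial satisfies $\|p\|_\infty\leq\sqrt s$.

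\smallskip
\emph{Approximating sparse polynomials.}
Put $b_r=\eta(1+\eta)^r$, and let $\rho$ be the largest integer with $b_\rho\leq\sqrt s$. For $0\leq r\leq\rho$, let $m_r$ be the least integer greater than $32s\log(28L)/(\eta b_r)^2$. Then
\begin{equation}\label{sizes}
\rho+1\leq K\log L,\qquad b_r^2\,m_r\leq Ks\log L .
\end{equation}
Let $\mathcal Z=\{\pm e_j,\pm ie_j:1\leq j\leq L\}$, and let $\mathcal Q_r$ be the set of polynomials
\[
q=\frac{\sqrt{2s}}{m_r}\,(Z_1+\dots+Z_{m_r}),\qquad Z_l\in\mathcal Z .
\]
We claim that every sparse $p$ is within $\eta b_r$, in the uniform norm, of some $p_r\in\mathcal Q_r$.

By the Cauchy--Schwarz inequality, $p/\sqrt{2s}$ lies in the convex hull of $\mathcal Z$. We may therefore choose the $Z_l$ independently at random, with mean $p/\sqrt{2s}$. For a fixed $t\in\T$, Hoeffding's inequality applied to real and imaginary parts gives
\[
\mathbb P\big(|q(t)-p(t)|\geq\eta b_r/2\big)\leq4\exp\Big(-\frac{m_r\eta^2b_r^2}{32s}\Big)<\frac1{7L}.
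\]
So for some choice we have $|q-p|<\eta b_r/2$ at all the points $k/(7L)$. Bernstein's inequality $\|(q-p)'\|_\infty\leq2\pi L\|q-p\|_\infty$ now yields
$\|q-p\|_\infty\leq\frac12\eta b_r+\frac\pi7\|q-p\|_\infty$, and the claim follows.

\smallskip
\emph{Level sets.}
Let $\mathcal E_r$ be the family of sets $\{t:|q(t)|\geq b_r\}$ with $q\in\mathcal Q_r$. It has at most $(4L)^{m_r}$ members. Given a sparse $p$, put
\[
E_r=\{t:|p_r(t)|\geq b_r\}\in\mathcal E_r,\qquad
\gamma_r=b_{r+1}^2-b_r^2\leq b_r^2,\qquad
G=\sum_{r=0}^\rho\gamma_r1_{E_r}.
\]
The set $E_r$ contains $\{|p|\geq b_{r+1}\}$ and is contained in $\{|p|\geq(1-\eta)b_r\}$. Since the $\gamma_r$ telescope, this gives the pointwise bounds
\[
\frac{|p|^2}{(1+\eta)^2}-\eta^2\ \leq\ G\ \leq\ \Big(\frac{1+\eta}{1-\eta}\Big)^2|p|^2 .
\]
As $\eta\leq1/4$, we obtain
\begin{equation}\label{layer}
\int_\T\big|G-|p|^2\big|\leq9\eta,\qquad
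\sum_r\gamma_r|E_r|=\int_\T G\leq3 .
\end{equation}

\smallskip
\emph{A random phase.}
Put $M=\lfloor\eta^3L/4\rfloor$. Since $L$ is large, $M\geq\max(3,\eta^3L/8)$. Let $\alpha_k$, for $k\in\Z/M\Z$, be independent and uniformly distributed in $[-2/\eta,2/\eta]$. Let $\alpha:\T\to\mathbb R$ take the value $\alpha_k$ at $k/M$ and be affine in between, and put $\varphi=\exp(i\alpha)$.

Every such $\varphi$ is $\eta^2L$-Lipschitz. The Fej\'er kernel is at most $1/(4Lt^2)$ for $|t|\leq1/2$, so its mass outside $\{|t|\leq1/(\eta L)\}$ is at most $\eta/2$. Hence $\|\varphi-\sigma_L\varphi\|_\infty\leq2\eta$, which proves (i).

Each value $\alpha(t)$ is a convex combination of two of the $\alpha_k$, one of which has a coefficient $\beta\geq1/2$. The mean $\varphi_0(t)=\mathbb E\varphi(t)$ therefore satisfies
\begin{equation}\label{mean}
|\varphi_0(t)|\leq\frac{|\sin(2\beta/\eta)|}{2\beta/\eta}\leq\eta .
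\end{equation}

Let $E\subset\T$ be measurable. A change in the single variable $\alpha_k$ alters $\int_E\varphi$ by at most $d_k=2\,\big|E\cap[\frac{k-1}M,\frac{k+1}M]\big|$. We have $d_k\leq4/M$ and $\sum d_k=4|E|$, so $\sum d_k^2\leq16|E|/M$. McDiarmid's inequality \cite{McD} says that a real function of independent variables with such differences deviates from its mean by more than $a$ with probability at most $2\exp(-2a^2/\sum d_k^2)$. Applying it to real and imaginary parts, we get for every $x>0$
\[
\mathbb P\Big(\Big|\int_E(\varphi-\varphi_0)\Big|>4\sqrt{x|E|/M}\Big)\leq4e^{-x}.
\]
We use this with $x=x_r=2m_r\log(4L)$ for each $E\in\mathcal E_r$. The probabilities add up to at most $\sum_r4(4L)^{-m_r}\leq(\rho+1)/L<1$. So we can fix $\varphi$ with
\begin{equation}\label{dev}
\Big|\int_E(\varphi-\varphi_0)\Big|\leq4\sqrt{x_r|E|/M}
\qquad\text{for all } r\leq\rho \text{ and } E\in\mathcal E_r .
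\end{equation}

\smallskip
\emph{Conclusion.}
Let $p$ be sparse. By \eqref{layer}, \eqref{mean} and \eqref{dev},
\begin{align*}
\Big|\int_\T\varphi\,|p|^2\Big|
&\leq9\eta+3\eta+\frac4{\sqrt M}\sum_r\gamma_r\sqrt{x_r|E_r|}\\
&\leq12\eta+\frac4{\sqrt M}\Big(\sum_r\gamma_r|E_r|\Big)^{1/2}\Big(\sum_r\gamma_rx_r\Big)^{1/2}.
\end{align*}
By \eqref{sizes} we have $\sum_r\gamma_rx_r\leq Ks(\log L)^3=KcL$. The right-hand side is thus at most $12\eta+K\sqrt c$. This is at most $13\eta\leq\ve$ once $c$ is small enough, which proves (ii).
\end{proof}

The lemma yields a criterion for (U) in terms of the frequency with which orbits visit $D$.

\begin{proposition}
Let $\G$ be an infinite group. Suppose that for every finite set $F\subset\G\smallsetminus\{e\}$ and every $\delta>0$ there are a partition $\G=C\sqcup D$, an element $z\in\G$ and an integer $L\geq2$ such that
\begin{enumerate}
\item[(i)] $fC\cap C=\emptyset$ for all $f\in F$;
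\item[(ii)] for every $x\in\G$, at most $\delta L/(\log L)^3$ of the integers $j\in\{1,\dots,L\}$ satisfy $z^jx\in D$.
\end{enumerate}
Then $\G$ has property {\rm(U)}, and so is completely $C^*$-selfless.
\end{proposition}

\begin{proof}
Given $F$ and $\ve$, use the hypothesis with $\delta=c(\ve)$, and take $\varphi$ from Lemma 1.1. Identify $\T$ with the unit circle by means of $e_1$, and put
\[
u=\varphi(\lambda(z)),\qquad u'=(\sigma_L\varphi)(\lambda(z)).
\]
Then $u$ is a unitary in $C^*_\lambda(\G)$ and $\|u-u'\|\leq\ve$.

For $\xi\in\ell^2(D)$ and $x\in\G$, let $p_x=\sum_{j=1}^L\xi(z^jx)\,e_j$. We have $\sum_x\int|p_x|^2=L\|\xi\|^2$ and
\[
\sum_{x\in\G}\int_\T\varphi\,|p_x|^2
=\sum_{j,k=1}^L\widehat\varphi(j-k)\,\langle\lambda(z^{j-k})\xi,\xi\rangle
=L\,\langle u'\xi,\xi\rangle .
\]
By (ii), Lemma 1.1 applies to each $p_x$, so $|\langle u'\xi,\xi\rangle|\leq\ve\|\xi\|^2$. The norm of an operator is at most twice its numerical radius. Hence $\|P_Du'P_D\|\leq2\ve$ and $\|P_DuP_D\|\leq3\ve$.
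\end{proof}

Here is an algebraic form of the criterion. It is the one that we shall use for matrix groups.

\begin{corollary}
Let $\G$ be an infinite group. Suppose that for every finite set $F\subset\G\smallsetminus\{e\}$ there is an infinite abelian subgroup $\Lambda$ such that, for each $f\in F$, the subgroups $\Lambda$ and $f^{-1}\Lambda f$ generate their free product. Then $\G$ has property {\rm(U)}, and so is completely $C^*$-selfless.
\end{corollary}

\begin{proof}
Fix $f\in F$. Form a bipartite graph on two copies of $\Lambda\backslash\G$, with one edge for each $y\in\G$, joining the left vertex $\Lambda y$ to the right vertex $\Lambda fy$. If $y_0,y_1,\dots,y_{2k}=y_0$ were the successive edges of a circuit, the elements $y_{l+1}y_l^{-1}$ would be non-trivial, would lie alternately in $\Lambda$ and in $f^{-1}\Lambda f$, and would have product $e$. So the graph is a forest.

Choose a root in each component and orient all edges towards the roots. At most one edge then leaves each vertex. For each edge $y$, mark the element $y$ if the edge leaves its left vertex, and mark $fy$ otherwise. Each coset $\Lambda x$ contains at most two marked elements. Do this for all $f\in F$, let $D$ be the set of all marked elements, and put $C=\G\smallsetminus D$. Then $fC\cap C=\emptyset$ for $f\in F$, and $|D\cap\Lambda x|\leq2|F|$ for all $x$.

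If $\Lambda$ contains an element $z$ of infinite order, then condition (ii) of Proposition 1.2 holds for large $L$, and the proof of that proposition provides the unitary. Otherwise $\Lambda$ has arbitrarily large finite subgroups $H$. Attach independent random signs $\epsilon_\chi$ to the characters $\chi$ of $H$, and consider the unitary
\[
u=\sum_{h\in H}u_h\lambda(h),\qquad u_h=\frac1{|H|}\sum_\chi\epsilon_\chi\,\chi(h).
\]
By Hoeffding's inequality, $\max_h|u_h|\geq a$ with probability at most $4|H|\exp(-a^2|H|/4)$. So for any $a>0$ we can choose $H$ and the signs so that all $|u_h|<a$. The operator $P_DuP_D$ is a direct sum, over the cosets of $\Lambda$, of matrices of size at most $2|F|$ with entries of modulus less than $a$. Its norm is thus at most $2|F|a$.
\end{proof}

\section{Groups with Property $\Pana$ and Elementary Groups over Domains Satisfy the Criterion}

We begin by recovering a partition from a norm estimate. The argument is by duality, in the spirit of the splitting of Littlewood functions (see \cite{Pis}).

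\begin{lemma}
Let $F\subset\G\smallsetminus\{e\}$ be finite and non-empty, let $z\in\G$ and $N\geq2$, and suppose that
\[
\Big\|\frac1N\sum_{j=1}^N\lambda(z^{-j}fz^j)\Big\|\leq\theta\qquad\text{for all } f\in F .
\]
Put $L=N^2$. Then there is a partition $\G=C\sqcup D$ such that $fC\cap C=\emptyset$ for all $f\in F$ and such that, for every $x\in\G$, at most $8|F|\theta L$ of the integers $j\in\{1,\dots,L\}$ satisfy $z^jx\in D$.
\end{lemma}

\begin{proof}
Each average sends $\delta_e$ to a probability vector with at most $N$ non-zero entries, so $\theta\geq N^{-1/2}$. Consider the compact convex set
\[
W=\big\{w\in[0,1]^\G:\ w(y)+w(fy)\geq1\text{ for all } y\in\G,\ f\in F\big\},
\]
and write $\overline w(x)=\frac1L\sum_{j=1}^Lw(z^jx)$.

Let $\mu$ be a finitely supported probability measure on $\G$. Put $\nu(y)=\frac1L\sum_{j=1}^L\mu(z^{-j}y)$, and let $\xi$ be the unit vector $\sqrt\nu$. For $1\leq j\leq N$ we have
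\[
\|\lambda(z^j)\xi-\xi\|^2\leq\sum_y|\nu(z^{-j}y)-\nu(y)|\leq\frac{2j}L\leq\frac2N .
\]
Consequently, for $f\in F$,
\begin{align*}
\sum_y\min\{\nu(y),\nu(fy)\}&\leq\langle\lambda(f)\xi,\xi\rangle\\
&\leq\frac1N\sum_{j=1}^N\langle\lambda(f)\lambda(z^j)\xi,\lambda(z^j)\xi\rangle+2\sqrt{2/N}\ \leq\ 4\theta .
\end{align*}
From each pair $\{y,fy\}$, with $y\in\G$ and $f\in F$, select a point at which $\nu$ is smallest. The indicator function $w$ of the set of selected points lies in $W$, and
\[
\sum_x\mu(x)\overline w(x)=\sum_y\nu(y)w(y)\leq4|F|\theta .
\]

Now let $X\subset\G$ be finite. We have found such a $w$ for each probability measure $\mu$ on $X$. The minimax theorem therefore gives a single $w\in W$ with $\overline w\leq4|F|\theta$ on $X$. By compactness, some $w\in W$ satisfies this inequality on all of $\G$. The sets $C=\{w<1/2\}$ and $D=\{w\geq1/2\}$ have the required properties.
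\end{proof}

\begin{theorem}
Let $\G$ be a non-trivial group. Suppose that for every finite set $F\subset\G\smallsetminus\{e\}$ and every $\ve>0$ there are $z\in\G$ and $N\geq2$ with
\[
\Big\|\frac1N\sum_{j=1}^N\lambda(z^{-j}fz^j)\Big\|\leq\frac\ve{(\log N)^3}\qquad\text{for all } f\in F .
\]
Then $\G$ has property {\rm(U)}, and so is completely $C^*$-selfless.
\end{theorem}

\begin{proof}
In a finite group these averages have norm $1$, so $\G$ is infinite. With $L=N^2$ and $\theta=\ve/(\log N)^3$, the bound in Lemma 2.1 is $64|F|\ve L/(\log L)^3$. As $\ve$ is arbitrary, Proposition 1.2 applies.
\end{proof}

Under $\Pana$ the averages have norm at most $KN^{-1/2}$, with $z$ and $K$ independent of $N$. Since each of the other three properties of \cite{BCH} implies $\Pana$, we obtain:

\begin{corollary}
Every non-trivial group with one of the properties $\Pana$, $\Pnai$, $\Pcom$, $\Pgeo$ is completely $C^*$-selfless.
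\end{corollary}

A non-trivial group $\G$ is \emph{inner $C^*$-selfless} \cite{AKP} if the diagonal embedding extends to an embedding $C^*_\lambda(\G*\Z)\to C^*_\lambda(\G)^\U$ that sends the generator $h$ of $\Z$ to a family of group elements $(\lambda(z_i))_i$. In $\G*\Z$, Powers' estimate bounds the norm of $\frac1N\sum_{j=1}^N\lambda(h^{-j}fh^j)$ by $2/\sqrt N$ for each $f\in\G\smallsetminus\{e\}$. Given $F$ and $N$, some $z_i$ therefore achieves the bound $3/\sqrt N$ in $\G$ for all $f\in F$. Theorem 2.2 now gives:

\begin{corollary}
Every inner $C^*$-selfless group is completely $C^*$-selfless.
\end{corollary}

We come now to matrix groups. Let $R$ be a \emph{domain}, that is, a non-zero associative unital ring without zero divisors. We assume that the centre of $R$ contains a unital subring $k$ isomorphic to $\Z$ or to $\mathbb F_p[t]$. This is automatic in characteristic zero. For $n\geq2$, let $\EL_n(R)$ be the subgroup of $\GL_n(R)$ generated by the elementary matrices $x_{ij}(r)$, where $i\neq j$ and $r\in R$. Call a matrix \emph{central} if it is scalar and its diagonal entry lies in the centre of $R$.

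\begin{lemma}
Let $S\subset\GL_n(R)$ be a finite set of non-central matrices. There is $h\in\EL_n(R)$ such that $(h^{-1}gh)_{21}\neq0$ for all $g\in S$.
\end{lemma}

\begin{proof}
Consider first a single matrix $g$, and suppose that all its $\EL_n(R)$-conjugates have $(2,1)$-entry zero. Since $\EL_n(R)$ contains a signed permutation matrix for every permutation, all these conjugates are diagonal. The $(i,j)$-entry of $x_{ij}(-r)\,g\,x_{ij}(r)$ is $g_{ii}r-rg_{jj}$. It vanishes for all $r$ and all $i\neq j$, so $g$ is central.

Thus each $g\in S$ has a suitable conjugator $h_g$. Write each $h_g$ as a word in elementary matrices, and concatenate these words to get $\prod_{l=1}^mx_{i_lj_l}(r_l)$. For $s\in k^m$ put $h(s)=\prod_lx_{i_lj_l}(s_lr_l)$. The entry $(h(s)^{-1}gh(s))_{21}$ is a polynomial over $R$ in the central variables $s_1,\dots,s_m$. It is non-zero, because $h(s)=h_g$ for some $s\in\{0,1\}^m$. As $R[s_1,\dots,s_m]$ is a domain, the product of these polynomials over $g\in S$ is non-zero too. Since $k$ is infinite and $R$ is a torsion-free $k$-module, the product takes a non-zero value at some $s\in k^m$. We take $h=h(s)$.
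\end{proof}

Two conjugate transvections involve only a commutative subring of $R$. This reduces the next statement to the classical ping-pong for two parabolic matrices.

\begin{lemma}
Let $g\in\GL_n(R)$ satisfy $g_{21}\neq0$ and $(g^{-1})_{21}\neq0$. There is a non-zero ideal $J$ of $k$ such that $x_{12}(J)$ and $g^{-1}x_{12}(J)g$ generate their free product.
\end{lemma}

\begin{proof}
Matrices act on the left of the right $R$-module $R^n$ of columns. Put $X=x_{12}(1)-1$ and $Y=g^{-1}Xg$. Let $v$ be the first standard basis vector and put $w=Yv$. The second coordinate of $w$ is $c=(g^{-1})_{21}\,g_{21}\neq0$, and
\[
Xv=0,\qquad Xw=vc,\qquad Yv=w,\qquad Yw=0 .
\]
The subring $R_0=k[c]$ is a commutative domain. The map $(a,b)\mapsto va+wb$ from $R_0^2$ to $R^n$ is injective, as one sees from the second coordinate and then the first. In these coordinates, $1+sX$ and $1+sY$, for $s\in k$, act by
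\[
(a,b)\mapsto(a+scb,\,b)\qquad\text{and}\qquad(a,b)\mapsto(a,\,b+sa).
\]

We choose an absolute value on the fraction field of $R_0$. If $k=\Z$, we embed this field in $\mathbb C$. If $k=\mathbb F_p[t]$, we extend the absolute value $|s|=2^{\deg s}$. Let $J$ be generated by a large integer, respectively by a large power of $t$, so that $|s|\geq2$ and $|sc|\geq2$ for all non-zero $s\in J$. For such $s$, the first map sends $\{|a|<|b|\}$ into $\{|a|>|b|\}$, and the second sends $\{|a|>|b|\}$ into $\{|a|<|b|\}$. The ping-pong lemma completes the proof.
\end{proof}

\begin{theorem}
Let $R$ be a domain which has characteristic zero or whose centre contains an element transcendental over $\mathbb F_p$. Let $n\geq2$, let $\EL_n(R)\leq G\leq\GL_n(R)$, and let $Z$ be the group of central matrices in $G$. Then $G/Z$ has property {\rm(U)}, and so is completely $C^*$-selfless.
\end{theorem}

\begin{proof}
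Lift a finite set $F$ of non-trivial elements of $G/Z$ to $G$, and add inverses to get a set $S$. Take $h$ from Lemma 2.5, and apply Lemma 2.6 to each $h^{-1}gh$ with $g\in S$. The intersection $J$ of the resulting ideals is non-zero. The group $\Lambda=h\,x_{12}(J)\,h^{-1}\leq G$ is infinite and abelian, and $\Lambda$ and $g^{-1}\Lambda g$ generate their free product for each $g\in S$. These free products have trivial centre, so they embed in $G/Z$. Corollary 1.3 applies.
\end{proof}

When $R$ is commutative these groups are linear, and their selflessness is due to Vigdorovich \cite{Vig}. In general they are far from linear. For instance, if $H$ is any left-orderable group, then $\Z[H]$ is a domain and $\GL_n(\Z[H])/Z$ contains $H$.

Complete selflessness passes to minimal tensor products \cite{Oza}. Together with \cite[Theorem 3.1]{Rob}, this has the following consequence.

\begin{corollary}
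Let $\G$ be a group as in 2.2, 2.3, 2.4 or 2.7, or a direct product of finitely many such groups. Then $C^*_\lambda(\G)$ is simple, has a unique trace, has stable rank one, and has strict comparison of positive elements with respect to that trace.
\end{corollary}

\medskip
\emph{A remark on cocycles.}
The conclusion of Theorem 2.2 holds for every twisted algebra $C^*_\lambda(\G,\sigma)$, with the hypothesis still stated for the untwisted representation. Indeed, Lemma 2.1 produces only a partition of $\G$. In the proof of Proposition 1.2 one replaces the coefficient $\xi(z^jx)$ by $(\lambda_\sigma(z)^{-j}\xi)(x)$, which has the same modulus. The Appendix applies as it stands with $\lambda_\sigma$ in place of $\lambda$.

\medskip
\emph{What remains open.}
Theorem 2.2 falls short of the general problem in two respects. First, it needs a rate. We have not tried to optimise the exponent $3$, and we do not know whether mere convergence to zero of the averages is enough. Second, the conjugating elements are powers of a single element. This is what reduces Proposition 1.2 to a statement about vectors of length $L$. For an arbitrary averaging set we know of no such reduction to a bounded dimension. In particular, we do not know whether every non-trivial $C^*$-simple group has property (U).

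\section{Appendix on the passage from property (U) to selflessness}

The construction below follows Ozawa \cite{Oza}, who uses a splitting of free generators that goes back to Haagerup and Pisier \cite{HP}. We give the details because our unitaries are not group elements, and play ping-pong only approximately.

\begin{theorem}
Groups with property {\rm(U)} are completely $C^*$-selfless.
\end{theorem}

\begin{proof}
Write $A=C^*_\lambda(\G)$ and $\mathcal H=\ell^2(\G)$. Fix an integer $n\geq1$ and a finite set $S\subset\G$ containing $e$, and put $I=\{\pm1,\dots,\pm n\}$. Since $\G$ is infinite, there are elements $t_i$, for $i\in I$, such that the sets $St_i$ are pairwise disjoint. Apply (U) with $\ve=1/n$ and with $F$ the set of all $a^{-1}b$, where $a$ and $b$ are distinct elements of $\bigcup_iSt_i$. The sets $gt_iC$, for $g\in S$ and $i\in I$, are then pairwise disjoint.

Put $P_i=P_{t_iC}$. For $i>0$ put $v_i=\lambda(t_i)\,u\,\lambda(t_{-i})^*$ and $v_{-i}=v_i^*$. These are unitaries in $A$, and for every $i\in I$ the operator
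\[
\Delta_i=(1-P_i)\,v_i\,(1-P_{-i})
\]
has norm at most $1/n$. Define
\[
W_i=P_i\,v_i\,(1-\tfrac12P_{-i}),\qquad
T_{S,n}=\frac1{\sqrt{2n}}\sum_{i\in I}W_i .
\]
Expanding gives $W_i+W_{-i}^*=v_i-\Delta_i$. Hence
\begin{equation}\label{real}
\Big\|T_{S,n}+T_{S,n}^*-\frac1{\sqrt{2n}}\sum_{i\in I}v_i\Big\|\leq\sqrt{2/n}.
\end{equation}
The same identity gives $\|(W_i-v_i)\xi\|\leq\frac1n\|\xi\|+\|P_{-i}\xi\|$ for $\xi\in\mathcal H$. The $W_i$ are contractions with orthogonal ranges, so $\|T_{S,n}\xi\|^2=\frac1{2n}\sum_i\|W_i\xi\|^2$. By Minkowski's inequality and the orthogonality of the $P_i$,
\begin{equation}\label{isom}
\Big(1-\frac1n-\frac1{\sqrt{2n}}\Big)\|\xi\|\leq\|T_{S,n}\xi\|\leq\|\xi\| .
\end{equation}
Finally, $P_i\lambda(g)P_j=0$ for $g\in S\smallsetminus\{e\}$, and each $\delta_x$ is killed by all the $P_i$ but at most one. Therefore
\begin{equation}\label{orth}
T_{S,n}^*\lambda(g)T_{S,n}=0\quad(g\in S\smallsetminus\{e\}),\qquad
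\|T_{S,n}^*\delta_x\|\leq\frac1{\sqrt{2n}}\quad(x\in\G).
\end{equation}

Let $\U$ be a cofinal ultrafilter on the directed set of pairs $(S,n)$. Let $T\in\mathcal B(\mathcal H)^\U$ be the class of $(T_{S,n})$, and let $\omega$ be the limit of the vector states at $\delta_e$. By \eqref{real}, \eqref{isom} and \eqref{orth},
\begin{equation}\label{rel}
T+T^*\in A^\U,\qquad T^*aT=\tau(a)1,\qquad\omega(aTT^*a^*)=0\qquad(a\in A).
\end{equation}

Let $E=L^2(A,\tau)\otimes A$ be the $C^*$-correspondence over $A$ with inner product $\langle a\otimes b,a'\otimes b'\rangle=\tau(a^*a')\,b^*b'$. Its Toeplitz algebra $\mathcal T(E)$ is generated by $A$ and the creation operator $\ell$ of $1\otimes1$. Let $\psi$ be the composite of $\tau$ with the vacuum expectation. We use two standard facts (see \cite{Pim}, \cite[\S\S4.6--4.8]{BO} and \cite{Oza}). First, the Toeplitz algebra of a correspondence is universal for representations of that correspondence. Second, $(\mathcal T(E),\psi)$ is the reduced free product of $(A,\tau)$ and the classical Toeplitz algebra with its vacuum state. Its subalgebra $\mathcal A=C^*(A,\ell+\ell^*)$ is accordingly the reduced free product of $(A,\tau)$ and $C([-2,2])$ with the semicircle law.

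Let $Q$ be a $C^*$-algebra, which we may take to be unital. By \eqref{rel}, the diagonal embedding of $A\otimes Q$ and the map
\[
a\otimes b\otimes q\ \longmapsto\ (aT_{S,n}b\otimes q)_{S,n}
\]
form a representation of the correspondence $E\otimes Q$ in $(\mathcal B(\mathcal H)\otimes Q)^\U$. The Fock module of $E\otimes Q$ is the exterior tensor product of that of $E$ with $Q$, so $\mathcal T(E\otimes Q)=\mathcal T(E)\otimes Q$. We obtain a homomorphism
\[
\pi_Q:\mathcal T(E)\otimes Q\to(\mathcal B(\mathcal H)\otimes Q)^\U .
\]
By \eqref{real}, it maps $\mathcal A\otimes Q$ into $(A\otimes Q)^\U$.

It remains to see that $\pi=\pi_{\mathbb C}$ is a state-preserving embedding on $\mathcal A$. The algebra $\mathcal T(E)$ is the closed span of $A$ and of words that begin with $a\ell$ or end with $\ell^*a$, where $a\in A$. The state $\psi$ vanishes on these words. So does $\omega\circ\pi$, by \eqref{rel} and the Cauchy--Schwarz inequality. Hence $\omega\circ\pi=\psi$. The kernel of $\pi|_{\mathcal A}$ is thus an ideal on which $\psi$ vanishes. It is zero, because the GNS representation of a reduced free product is faithful.
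\end{proof}

\end{document}
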